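# A short proof of Hamenstädt's theorems on rank-one isometry groups of CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a closed non-elementary group of isometries of a proper CAT(0) space, containing a rank-one element. Hamenstädt proved that $G$ has non-zero second bounded cohomology with coefficients in $L^p(G)$, $1<p<\infty$. She deduced that $G$ is a compact extension of a totally disconnected group or, up to finite index, of a simple Lie group of rank one. We give short proofs of both theorems. Our cocycle is an explicit expression in two bump functions. It is bounded by convexity of the metric, and it is non-trivial by counting words in two letters. The structure theorem is proved without cohomology.

## 1. Introduction

Throughout, $X$ is a proper CAT(0) space and $G$ is a closed subgroup of $\mathrm{Iso}(X)$ satisfying two hypotheses.

* $G$ is *non-elementary*: it fixes no point of $\partial X$, and its limit set $\Lambda$ has at least three points.
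* $G$ contains a *rank-one element* $g$: an axial isometry with an axis that bounds no flat half-plane.

Let $\mu$ be a left Haar measure, and let $G$ act on $L^p(G)$ by $(kf)(h)=f(k^{-1}h)$. The bounded equivariant maps $G^{n+1}\to L^p(G)$, with the homogeneous coboundary $\delta$, define $H^*_b(G,L^p(G))$. The continuous ones define $H^*_{cb}(G,L^p(G))$.

**Theorem A.** *There is a compact normal subgroup $K$ of $G$ such that either $G/K$ is totally disconnected, or its identity component is open, has finite index, and is a simple Lie group of real rank one.*

**Theorem B.** *For $1<p<\infty$, the natural map $H^2_{cb}(G,L^p(G))\to H^2_b(G,L^p(G))$ has infinite-dimensional image. In particular, both spaces are non-zero.*

### Previous results

Theorem A is Theorem 1 of Hamenstädt [H1]. Her Theorem 2 states that $H^2_b(G,L^p(G))\ne0$, and that $H^2_{cb}(G,L^p(G))\neq0$ if $G$ is transitive on pairs of distinct points of $\Lambda$. In the non-transitive case she also shows that $H_b^2$ is infinite-dimensional. The journal version [H2] obtains the non-vanishing of $H^2_{cb}$ without transitivity. Theorem B contains these statements.

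The proof in [H1] builds visual metrics on a space of contracting geodesics and makes cocycles from Hölder functions on an associated quotient space. It then splits into two cases. The transitive case uses amenable doubly ergodic boundaries and Furstenberg maps. The other case needs a second construction, with partially contracting geodesics. Theorem A is deduced using the Adams–Ballmann theorem, the solution of Hilbert's fifth problem, and the Burger–Monod vanishing theorems.

Related results have different hypotheses. Negatively curved spaces are treated in [MS, MMS, H3]. For discrete $G$, Theorem B follows from the theory of hyperbolically embedded subgroups [S, HO, BBF]. Caprace and Monod [CM] prove a Lie/totally disconnected dichotomy for minimal actions, without fixed point at infinity, on irreducible spaces with finite-dimensional Tits boundary. I know of no proof of both theorems in full generality other than Hamenstädt's.

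### What is new

The contribution is the proof, which simplifies three steps.

1. **Boundedness (§3).** Visual metrics and exponential decay are unnecessary. CAT(0) convexity gives decay of order $1/t$, which is $p$-summable for every $p>1$. One continuous cocycle, defined on all of $X^3$, then covers all cases.
2. **Non-triviality (§4).** A finite count replaces both boundary theory and the analysis of orbits on $\Lambda\times\Lambda$.
3. **Structure (§5).** The Jordan decomposition of $g$ determines the real rank. Neither cohomology nor amenability is used.

We use no result from [H1, H2]. Theorem B needs only Haar measure and basic CAT(0) geometry. Theorem A also needs the Gleason–Yamabe theorem and textbook Lie theory, stated in §5.

## 2. The axis

We use the following basic facts [BH, Chapters II.2 and II.8]. Balls $B(q,R)$ are closed.

The distance between two constant-speed geodesics is convex. In particular, if corresponding endpoints of two segments are within distance $t$, then each segment lies in the closed $t$-neighbourhood of the other. Nearest-point projections to closed convex sets are 1-Lipschitz. Two lines with the same endpoints are *parallel*: they bound a flat strip.

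The space $\bar X=X\cup\partial X$ is compact and metrizable. The group $G$ acts continuously on $\bar X$ and properly on $X$. If $x_n\to\xi\in\partial X$ and $d(x_n,y_n)$ is bounded, then $y_n\to\xi$.

Let $\rho_{q,R}:\bar X\to B(q,R)$ be the radial retraction. It is continuous. For fixed $q$, the sets $\{x: d(\rho_{q,R}x,\rho_{q,R}\xi)<\varepsilon\}$ form a neighbourhood basis at $\xi\in\partial X$. Projecting first to $B(q,t)$ and then using convexity gives, for $y,z\in X$,

$$d(\rho_{q,R}y,\rho_{q,R}z)\le \frac Rt\,d(y,z)\qquad\text{if } d(q,y),\,d(q,z)\ge t\ge R. \tag{1}$$

Let $\gamma$ be an axis of $g$ that bounds no flat half-plane, with $g\gamma(t)=\gamma(t+\tau)$ and $\tau>0$. Put
$$o=\gamma(0),\qquad a=\gamma(+\infty),\qquad b=\gamma(-\infty),\qquad \rho_R=\rho_{o,R}.$$
Define $\pi:X\to\mathbb R$ by letting $\gamma(\pi(x))$ be the point of $\gamma$ nearest to $x$. Then $\pi$ is 1-Lipschitz and $\pi(gx)=\pi(x)+\tau$.

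Fix $r>0$ such that

$$\text{every line parallel to }\gamma\text{ is at distance less than }r\text{ from }\gamma. \tag{2}$$

Such an $r$ exists, since flat strips of unbounded width along $\gamma$ would subconverge to a flat half-plane, by Arzelà–Ascoli.

The next lemma is essentially classical; compare [Ba, III.3] and [BF]. We prove it from (2).

**Lemma 1.**

(a) *A sequence $x_n\in X$ converges to $a$ if and only if $\pi(x_n)\to+\infty$, and to $b$ if and only if $\pi(x_n)\to-\infty$.*

(b) *If $U'$ and $V'$ are neighbourhoods of $a$ and $b$ in $\bar X$, then $g^n(\bar X\setminus V')\subset U'$ for all large $n$.*

(c) *There are $C>0$ and disjoint open neighbourhoods $U$ of $a$ and $V$ of $b$ in $\bar X$ with the following property. For $x\in U\cap X$, $y\in V\cap X$ and $z\in X$, the ball $B(o,C)$ meets $[x,y]$ and at least one of $[x,z]$, $[y,z]$.*

*Proof.* (a) By symmetry we treat only $a$. The function $\phi_n(t)=d(x_n,\gamma(t))$ is convex and 1-Lipschitz, with its minimum at $\pi(x_n)$. We have $x_n\to a$ if and only if

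$$\phi_n(0)-\phi_n(t)\to t\quad\text{for every }t>0. \tag{3}$$

Indeed, $\rho_tx_n\to\gamma(t)$ gives this limit by the triangle inequality. Conversely, (3) forces $\phi_n(0)\to\infty$ and makes the comparison angle at $o$ between $x_n$ and $\gamma(t)$ tend to $0$.

If (3) holds, then for each $t>0$ we eventually have $\phi_n(t+1)<\phi_n(t)$. Hence $\pi(x_n)\to\infty$.

Suppose that $\pi(x_n)\to\infty$ but (3) fails at $t_0$. Along a subsequence, $\phi_n(0)-\phi_n(t_0)\le\kappa t_0$ for some $\kappa\in(0,1)$. By convexity, $\phi_n$ is then $\kappa$-Lipschitz on $[t_0,\pi(x_n)]$. Put $s=r/(1-\kappa)$. For $t\in[t_0+s,\pi(x_n)-s]$ we have $\phi_n(t)\ge s$. Let $c_n(t)$ be the point of $[\gamma(t),x_n]$ at distance $s$ from $\gamma(t)$.

The curve $c_n$ is 1-Lipschitz by comparison with the Euclidean plane, where moving two points a distance $s$ towards a third does not increase their distance. Moreover, $t'=\pi(c_n(t))$ satisfies $|t'-t|\le s$, so
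$$d(c_n(t),\gamma)=d(c_n(t),\gamma(t'))\ge\phi_n(t')-(\phi_n(t)-s)\ge(1-\kappa)s=r.$$

Call a 1-Lipschitz curve $c$ *good* if $d(c(t),\gamma(t))\le s$ and $d(c(t),\gamma)\ge r$ throughout its domain. Goodness is preserved by limits and by the shifts $c\mapsto g^{-k}c(\,\cdot+k\tau)$. The $c_n$ are good on longer and longer intervals, so Arzelà–Ascoli gives a good curve $c:\mathbb R\to X$.

The function $t-\pi(c(t))$ is bounded and non-decreasing. A limit of shifts with $k\to+\infty$ is therefore a good curve $c'$ with $t-\pi(c'(t))$ constant. Since $c'$ and $\pi$ are 1-Lipschitz, $c'$ is a geodesic line. This contradicts (2).

(b) We may assume that $U'$ and $V'$ are closed. By (a), $\pi$ is bounded below on $X\setminus V'$, and $U'$ contains $\{\pi\ge T\}$ for some $T$. So $g^n(X\setminus V')\subset U'$ for large $n$. Now take closures.

(c) We claim that for large $D$, every segment joining $\{\pi\ge D\}$ to $\{\pi\le-D\}$ meets $B(o,r)$. Otherwise (a) gives $x_n\to a$ and $y_n\to b$ with $d(o,[x_n,y_n])>r$. By continuity there is $T_n$ with
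$$d\big(o,[\rho_{T_n}x_n,\rho_{T_n}y_n]\big)=r.$$
If a subsequence of $T_n$ had a finite limit $T$, these segments would subconverge to $\gamma([-T,T])$, which contains $o$. So $T_n\to\infty$. The segments then subconverge to a line joining $a$ to $b$ at distance $r$ from $o$, contradicting (2).

Take $D$ to be a multiple of $\tau$ and put $C=r+D$. Translating the claim by $g^{\pm D/\tau}$ shows that a segment meets $B(o,C)$ if it joins $\{\pi\ge2D\}$ to $\{\pi\le0\}$, or $\{\pi\le-2D\}$ to $\{\pi\ge0\}$. By (a), we can choose $U,V$ with $\pi\ge2D$ on $U\cap X$ and $\pi\le-2D$ on $V\cap X$. Since $\pi(z)\le0$ or $\pi(z)\ge0$, (c) follows. ∎

**Lemma 2.** *There are $a_0\in Ga$ and $b_0\in Gb$ such that $a,b,a_0,b_0$ are distinct. The orbit $Ga$ accumulates at $a$ and at $b$. Its closure $M$ lies in every non-empty closed $G$-invariant subset of $\partial X$.*

*Proof.* If $G$ preserved $\{a,b\}$, then $Go$ would lie within $r$ of $\gamma$ by (2), giving $\Lambda\subset\{a,b\}$. Also $G$ fixes neither $a$ nor $b$. So we can choose $a_0\in Ga$ and $b_0\in Gb$ outside $\{a,b\}$. If they coincide, replace $b_0$ by $gb_0$, which differs from $b_0$ because $g^nb_0\to a$.

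By Lemma 1(b), $g^na_0\to a$ and $g^{-n}a_0\to b$. Finally, a non-empty closed invariant set contains some $\xi\ne b$. It therefore contains $a=\lim g^n\xi$, and hence $M$. ∎

From now on, shrink $U$ and $V$ so that neither contains $a_0$ or $b_0$.

## 3. A bounded cocycle

For an open set $W\subset\bar X$, let $\mathcal L(W)$ consist of the functions on $\bar X$ that vanish outside $W$ and have the form $f\circ\rho_R$, with $R>0$ and $f:B(o,R)\to\mathbb R$ Lipschitz. This is a vector space, since $\rho_R=\rho_R\circ\rho_{R'}$ for $R'\ge R$. For each $\xi\in W\cap\partial X$, and suitable $R$ and $\varepsilon$, it contains the bump function
$$x\mapsto\max\{0,\ 1-d(\rho_Rx,\rho_R\xi)/\varepsilon\}.$$

Fix $v\in\mathcal L(V)$ with $v(b)=1$. Given $u\in\mathcal L(U)$, define a continuous antisymmetric function on $\bar X^2$ by
$$F(x,y)=v(x)u(y)-u(x)v(y).$$
For $x,y,z\in X$, define functions on $G$ by
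$$\alpha(x,y)(h)=F(h^{-1}x,h^{-1}y),\qquad \omega(x,y,z)=\alpha(x,y)+\alpha(y,z)+\alpha(z,x).$$
This is a continuous form of Brooks's counting construction [Br]. Cocycles of this general shape, with other kernels, appear in [MS, H1, H3].

**Proposition 3.** *For $1<p<\infty$, the map $\alpha:X^2\to L^p(G)$ is continuous and equivariant, and $\sup_{x,y,z}\|\omega(x,y,z)\|_p<\infty$.*

*Proof.* Put $G(q,t)=\{h\in G:d(ho,q)\le t\}$. This set is compact. If it contains $h_0$, then it lies in $h_0G(o,2t)$. Hence

$$\mu(G(q,t))\le\mu(G(o,2t))<\infty\qquad\text{for all }q\in X. \tag{4}$$

Equivariance of $\alpha$ is immediate. By Lemma 1(c), $\alpha(x,y)(h)\neq0$ implies $d(ho,[x,y])\le C$. So for $x,y$ in a bounded set, the functions $\alpha(x,y)$ are uniformly bounded and supported in a common compact set. Dominated convergence gives continuity.

Choose $R$ such that both $u$ and $v$ are Lipschitz functions of $\rho_R$. There is then $\lambda$ with $|F(x,y)-F(x,z)|\le\lambda\, d(\rho_Ry,\rho_Rz)$ for all $x,y,z$. By antisymmetry,
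$$F(x,y)+F(y,z)+F(z,x)=\big(F(x,y)-F(x,z)\big)+\big(F(y,z)-F(y,y)\big).$$
Consequently, writing $q=ho$,

$$|\omega(x,y,z)(h)|\le2\lambda\, d(\rho_{q,R}y,\rho_{q,R}z)\le4\lambda R. \tag{5}$$

Fix $x,y,z$. If $\omega(x,y,z)(h)\ne0$, then one of $h^{-1}x,h^{-1}y,h^{-1}z$ lies in $U$ and another lies in $V$. By Lemma 1(c), $ho$ is within $C$ of two sides of the triangle $xyz$. By cyclic symmetry, it suffices to bound the integral of $|\omega(x,y,z)|^p$ over
$$Q=\{h\in G: d(ho,[x,y])\le C,\ d(ho,[x,z])\le C\}.$$

Let $m$ be the last point of $[x,y]$ within $2C$ of $[x,z]$, and choose $m'\in[x,z]$ with $d(m,m')\le2C$. For integers $0\le j\le d(m,x)$, let $m_j$ be the point of $[m,x]$ at distance $j$ from $m$.

Let $h\in Q$ and $q=ho$. Choose $q'\in[x,y]$ with $d(q,q')\le C$. Then $q'$ is within $2C$ of $[x,z]$, so $q'\in[x,m]$. Put $j=\lfloor d(q',m)\rfloor$, so that $h\in G(m_j,C+1)$.

By convexity, $[x,m]$ lies within $2C$ of $[x,m']$, so some $q''\in[x,m']$ satisfies $d(q,q'')\le3C$. Since $m\in[q',y]$ and $m'\in[q'',z]$, convexity also gives points
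$$y'\in[q,y],\quad z'\in[q,z]\qquad\text{with}\qquad d(y',m)\le C,\quad d(z',m')\le3C.$$
Thus $d(y',z')\le6C$, and both $y'$ and $z'$ are at distance at least $j-6C$ from $q$. If $j\ge6C+R$, then (1) yields
$$d(\rho_{q,R}y,\rho_{q,R}z)=d(\rho_{q,R}y',\rho_{q,R}z')\le\frac{6CR}{j-6C}.$$
Together with (5), this gives $|\omega(x,y,z)(h)|\le C'/(1+j)$ whatever the value of $j$, where $C'$ depends only on $C,R,\lambda$. By (4),
$$\int_Q|\omega(x,y,z)|^p\,d\mu\ \le\ \mu\big(G(o,2C+2)\big)\sum_{j\ge0}\Big(\frac{C'}{1+j}\Big)^p.$$
The right side is finite and independent of $x,y,z$. ∎

Therefore
$$\omega_u(h_0,h_1,h_2)=\omega(h_0o,h_1o,h_2o)$$
is a continuous bounded equivariant cochain on $G$, linear in $u$. It is a cocycle, being the coboundary of the possibly unbounded cochain $(h_0,h_1)\mapsto\alpha(h_0o,h_1o)$.

## 4. Non-triviality

The idea is to cut a long word in two. At the cut, a 1-cocycle is a function of the left half *plus* a function of the right half, whereas $\alpha$ behaves like a *product*. So the two differ by a definite amount at a definite proportion of the cuts. This count plays the role that double ergodicity [BM, Ka] plays in [H1].

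**Proposition 4.** *If $u$ does not vanish identically on $Ga$, then $\omega_u\ne\delta\beta$ for every bounded equivariant map $\beta:G^2\to L^p(G)$, continuous or not.*

*Proof.* **Two letters.** Rescale $u$ so that $u(a_1)=1$ for some $a_1\in Ga$, and put $b_1=b$. Then $a_1\in U$ and $b_1\in V$, while $a_0,b_0\notin U\cup V$. So these four points are distinct, and
$$F(b_i,a_j)=ij\qquad(i,j\in\{0,1\}).$$
By continuity, there are pairwise disjoint neighbourhoods $U_j$ of $a_j$ and $V_i$ of $b_i$, all missing $B(o,2)$, and a compact identity neighbourhood $\Omega\subset G(o,1)$, such that

$$|F(h^{-1}x,h^{-1}y)-ij|\le\tfrac18\qquad(h\in\Omega,\ x\in V_i,\ y\in U_j). \tag{6}$$

Normalize $\mu$ so that $\mu(\Omega)=1$.

Write $a_i=k_ia$ and $b_i=l_ib$ with $k_i,l_i\in G$. By Lemma 1(b), for large $N$ the elements $s_i=k_ig^Nl_i^{-1}$ satisfy
$$s_i(\bar X\setminus V_i)\subset U_i,\qquad\text{equivalently}\qquad s_i^{-1}(\bar X\setminus U_i)\subset V_i.$$
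Let $w$ be a non-empty product of the letters $s_0,s_1$, without inverses. Induction on its length gives

$$wo\in U_j\ \text{ if }w\text{ begins with }s_j,\qquad w^{-1}o\in V_i\ \text{ if }w\text{ ends with }s_i. \tag{7}$$

In particular, $d(o,wo)>2$.

**An upper bound.** Suppose that $\omega_u=\delta\beta$, with $\beta$ equivariant and $\|\beta\|:=\sup\|\beta(\cdot,\cdot)\|_p<\infty$. For $\mathbf t=(t_1,\dots,t_n)\in\{s_0,s_1\}^n$ write $w_k=t_1\cdots t_k$. For $1\le k<n$ put
$$e_k(\mathbf t)=\int_{w_k\Omega}\beta(1,w_n)\,d\mu=\int_\Omega\beta(w_k^{-1},\,t_{k+1}\cdots t_n)\,d\mu .$$
The points $w_ko$ are more than $2$ apart, so the sets $w_k\Omega$ are disjoint. Each has measure $1$. Hölder's inequality gives

$$\sum_{k=1}^{n-1}|e_k(\mathbf t)|^p\le\|\beta\|^p. \tag{8}$$

**A lower bound.** For $x,y\in G$ put
$$c(x,y)=\int_\Omega\big(\alpha(xo,yo)-\beta(x,y)\big)\,d\mu.$$
Since $\delta c=0$, we have $c(x,y)=c(x,1)+c(1,y)$. Hence $\sum_{i,j}(-1)^{i+j}c(x_i,y_j)=0$ for any $x_0,x_1,y_0,y_1\in G$.

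Fix $k$ and all letters other than $t_k,t_{k+1}$. Let $\mathbf t^{ij}$ be the word with $t_k=s_i$ and $t_{k+1}=s_j$, and take
$$x_i=(t_1\cdots t_{k-1}s_i)^{-1},\qquad y_j=s_jt_{k+2}\cdots t_n.$$
By (7), $x_io\in V_i$ and $y_jo\in U_j$. So (6) gives
$$\sum_{i,j}(-1)^{i+j}e_k(\mathbf t^{ij})=\sum_{i,j}(-1)^{i+j}\int_\Omega\alpha(x_io,y_jo)\,d\mu\ \ge\ 1-\tfrac48=\tfrac12 .$$
Thus $|e_k|\ge1/8$ for at least one of these four words. For each $k$, it follows that $|e_k|\ge1/8$ for at least a quarter of all $2^n$ words.

Averaging (8) over all words now gives
$$\frac{n-1}{4\cdot8^p}\le\|\beta\|^p\qquad\text{for every }n\ge 2,$$
which is impossible. ∎

*Proof of Theorem B.* By Lemma 2, $Ga\cap U$ is infinite. Given distinct points $\xi_1,\dots,\xi_n$ in it, choose bump functions $u_i\in\mathcal L(U)$ with $u_i(\xi_i)=1$ and $u_i(\xi_j)=0$ for $j\ne i$. Proposition 4 applies to every non-trivial linear combination of the $u_i$. So the continuous bounded cocycles $\omega_{u_i}$ have linearly independent classes in $H^2_b(G,L^p(G))$. ∎

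## 5. The structure theorem

This section is independent of §§3–4. We use three classical results.

* **(L1)** A connected locally compact group has a compact normal subgroup whose quotient is a Lie group (Gleason–Yamabe; see [MZ, §4.6]).
* **(L2)** A connected centre-free semisimple Lie group $S$ is a direct product of simple Lie groups, and $\mathrm{Out}(S)$ is finite. Its real rank $\operatorname{rk}S$ is the sum of the ranks of the factors, and non-compact factors have positive rank [He].
* **(L3)** Every element of such an $S$ is a product $x_ex_hx_u$ of commuting elements of $S$, where $x_e$ lies in a compact subgroup, $x_h$ lies in a closed subgroup isomorphic to $\mathbb R^{\operatorname{rk}S}$, and $x_u=\exp Y$ with $\operatorname{ad}Y$ nilpotent (Jordan decomposition; [Ko, §2], [He, IX.7]). Moreover, $x_u$ is conjugate in $S$ to $x_u^2$, because the Jacobson–Morozov theorem provides $H$ with $[H,Y]=2Y$.

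The reduction to a semisimple group through (L1) is a familiar strategy [BM, CM, H1]. A related geometric bound on the rank, using parabolic subgroups, appears in [CF].

*Proof of Theorem A.*

**Step 1: the compact kernel.** Let $E$ be the closed subgroup of $G$ fixing both $a$ and $b$. For $e\in E$ put $\chi(e)=\pi(eo)$. Computing in the flat strip between $\gamma$ and $e\gamma$ gives
$$\chi(e)=\lim_{t\to\infty}\big(t-d(eo,\gamma(t))\big).$$
An isometry fixing $a$ changes a Busemann function at $a$ by a constant. So $\chi:E\to\mathbb R$ is a continuous homomorphism, with $\chi(g)=\tau$. By (2),

$$d\big(eo,\gamma(\chi(e))\big)<r\qquad(e\in E). \tag{9}$$

Hence $\chi$ is proper, and the limit set of $E$ is $\{a,b\}$.

The limit set of a non-compact closed normal subgroup of $G$ is non-empty, closed and $G$-invariant. By Lemma 2 it contains the infinite set $M$. Let $K$ be the kernel of the action of $G$ on $M$. It is closed and normal, and it lies in $E$. It must therefore be compact.

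Put $L=G/K$, and write $\bar h$ for the image of $h\in G$. We will use the following observation twice.

> $(*)$ Let $z,h_n\in G$ with $h_no\to\xi\in\partial X$. If $\bar h_n^{-1}\bar z\bar h_n$ stays in a compact subset of $L$, then $z\xi=\xi$.

Indeed, since $K$ is compact, $d(zh_no,h_no)$ is then bounded.

**Step 2: normal subgroups.** *If $N\ne1$ is a closed normal subgroup of $L$, then no non-trivial element of $L$ has a relatively compact $N$-conjugacy class.*

Suppose first that $N$ is non-compact. The limit set of its preimage in $G$ contains $M$. If $\bar z$ has a relatively compact $N$-conjugacy class, then $z$ fixes $M$ pointwise by $(*)$, so $\bar z=1$. Applying this with $N=L$ shows that $L$ has no non-trivial compact normal subgroup. So the case of compact $N$ does not occur.

**Step 3: the identity component.** Let $S$ be the identity component of $L$. If $S=1$, then $L$ is totally disconnected and we are done.

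Otherwise, Step 2 with $N=S$ shows that $S$ has trivial centralizer in $L$ and has no non-trivial compact normal subgroup. By (L1), $S$ is a Lie group.

Step 2 also shows that $L$ has no non-trivial closed abelian normal subgroup. If the solvable radical of $S$ were non-trivial, the closure of the last non-trivial term of its derived series would be such a subgroup. So $S$ is semisimple and centre-free, with no compact factors.

Conjugation embeds $L/S$ in $\mathrm{Out}(S)$, which is finite by (L2). Thus the closed subgroup $S$ has finite index, and is therefore open.

**Step 4: the rank.** The homomorphism $\chi$ vanishes on $K$ and descends to a proper continuous homomorphism on $E/K$. If $e\in E$ and $\chi(e)\ne0$, then by (9) the sequences $e^no$ and $e^{-n}o$ converge to $a$ and $b$ in some order. So $(*)$ gives

$$\chi(\bar e)\ne0\quad\Longrightarrow\quad\text{the centralizer of }\bar e\text{ in }L\text{ lies in }E/K. \tag{10}$$

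Choose $k\ge1$ with $\bar g^k\in S$, and write $\bar g^k=x_ex_hx_u$ as in (L3). By (10), all three factors lie in $E/K$.

Consider the stable length $\ell(\bar z)=\lim_n d(o,z^no)/n$. It is well defined on $L$ because $K$ is compact and normal. It is invariant under conjugation, satisfies $\ell(\bar z^2)=2\ell(\bar z)$, and equals $|\chi|$ on $E/K$ by (9). Now $\ell(x_e)=0$ because $x_e$ lies in a compact subgroup, and $\ell(x_u)=0$ because $x_u$ is conjugate to its square. Hence $\chi(x_h)=k\tau\ne0$.

By (L3), $x_h$ lies in a closed subgroup $A\cong\mathbb R^{\operatorname{rk}S}$. By (10), $A\subset E/K$. So $\chi|_A$ is a proper continuous homomorphism $\mathbb R^{\operatorname{rk}S}\to\mathbb R$, which forces $\operatorname{rk}S\le1$. Since $S$ is non-trivial and has no compact factors, (L2) shows that it is simple of real rank one. Its preimage in $G$ is an open subgroup of finite index and a compact extension of $S$. ∎
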